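\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jw}{\mathfrak{j}}
\newcommand{\im}{\mathsf{i}}
\newcommand{\M}[1]{\overline{\mathcal M}_{0,#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
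\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\title[Givental--type reconstruction from three--point functions]{Givental--type reconstruction of $\PP^1_{4,4,2}$ from three--point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basalaev and Priddis expressed the genus zero Gromov--Witten potential of $\PP^1_{4,4,2}$ as a limit of an explicit Givental transform of $32$ copies of the theory of a point. We give a short proof of their formula, and of the CY/LG correspondence behind it, with all descendants and all constants. The only Gromov--Witten invariants we compute have three insertions. One lemma of linear algebra gives the convergence of all the others and reduces the correspondence to a comparison of two pairs of cubic forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
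A cohomological field theory (CohFT) assigns cohomology classes on the moduli spaces of stable curves to tuples of vectors, compatibly with the gluing of curves. Its intersection numbers form a partition function $\cZ=\exp\sum_g\hbar^{g-1}\cF_g$. Two CohFTs concern us here: the Gromov--Witten (GW) theory of $\cX=\PP^1_{4,4,2}$, and the FJRW theory of $\tilde E_7=x^4+y^4+z^2$ with its maximal diagonal symmetry group $G_{max}$.

\subsection*{Reconstruction}
By the work of Givental \cite{G} and Teleman \cite{T}, a semisimple CohFT comes from copies of the theory of a point by the action of an $R$--matrix. The small quantum cohomology of $\cX$ is not semisimple. Nevertheless Basalaev and Priddis \cite[Theorem~7.3]{BP} found an explicit $R_{GW}$ with
\begin{equation}\label{e:main}
\cF_0^{\PP^1_{4,4,2}}=\lim_{\lambda\to0}\res_\hbar\ln\left(\hat S^{-1}\cdot\hat R_{GW}\cdot\cZ^{un}\right),
\end{equation}
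where $\cZ^{un}$ is built from $32$ theories of a point.

\subsection*{Calabi--Yau/Landau--Ginzburg correspondence}
The hard part of \eqref{e:main} is an explicit CY/LG correspondence between the two theories. Its proof in \cite{BP} starts from a closed formula for the entire primary potential of $\cX$ in quasi--modular forms, and from the nonlinear differential system to which Shen and Zhou \cite{SZ1} reduced the WDVV equation. It transforms these by an element of $\SL(2,\CC)$, applies the FJRW reconstruction theorem of \cite{KS,MS}, and converts the result to Givental's action by \cite{B}. The independent proof in \cite{SZ2} also rests on the differential system. The earlier route of \cite{KS,MR,MS} goes through two mirror theorems and the periods of the B model. These other works treat all genera; like \eqref{e:main}, the present paper concerns genus zero.

\medskip
\noindent{\bf In this paper} we prove \eqref{e:main} without the closed formula, the differential system, quasi--modular forms, the $\SL(2,\CC)$--action or a B model. The point is that WDVV reconstruction works for the quantum product of $\cX$ at \emph{every} $0<|q|<1$, and needs only two cubic forms as input (Lemma~\ref{l:rigid}). Cramer's rule then shows that the theory converges on the unit disc, so we may put $q=e^{-\pi/2}$ without knowing the potential. At that point Poisson summation identifies the two cubic forms with those of FJRW theory, up to one correction term, and this term is the $R$--matrix. The $\SL(2,\CC)$ form of the correspondence is recovered as a corollary.

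We take from the literature only general tools: the axioms of the two theories \cite{AGV,FJR}, Givental's action, Keel's description of $H_*(\M{n})$, Chiodo's Grothendieck--Riemann--Roch formula and classical identities for theta constants. No correlator and no reconstruction theorem is quoted. The statement in \cite{BP} has a misprint in $R_{GW}$ and needs consistent signs; see Remarks~\ref{r:sign} and~\ref{r:compare}.

Several ingredients are known, although we prove them here. The count of three--pointed spheres by coverings is due to Hong and Shin \cite{HS}. The first half of the proof of Lemma~\ref{l:rigid} is the usual reduction of \cite{KM,FJR}, and for the FJRW algebra Corollary~\ref{c:rigid} is the theorem of \cite{KS,MS} mentioned above. Reconstruction from a quantum rather than a classical product appears in \cite{R}. The base point and the identification of the state spaces are taken from \cite{BP}; for expansions of modular forms at such points see \cite{Z,SZ2}. Proposition~\ref{p:tw} and the method of its proof come from \cite{ChZ,ChR}.

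\subsection*{Organization of the paper}
Section~\ref{s:cohft} recalls Givental's action and proves the reconstruction lemma. Section~\ref{s:models} computes the cubic forms of both theories and proves convergence. Section~\ref{s:cylg} contains the CY/LG correspondence, and Section~\ref{s:R} the proof of \eqref{e:main}.

\section{Cohomological field theories in genus zero}\label{s:cohft}

\subsection{Axioms}
Let $(V,\eta)$ be a finite--dimensional vector space with a nondegenerate symmetric pairing, dual bases $e_\alpha,e^\alpha$ and a distinguished vector $\one$. From now on a CohFT is a system of $S_n$--equivariant maps $\Lambda_n\colon V^{\otimes n}\to H^*(\M{n})$, $n\ge3$, with
\begin{gather*}
\rho^*\Lambda_n(v)=\sum_\alpha\Lambda(v_I,e_\alpha)\otimes\Lambda(v_J,e^\alpha),\\
\Lambda_{n+1}(v,\one)=p^*\Lambda_n(v),\qquad \Lambda_3(a,b,\one)=\eta(a,b).
\end{gather*}
Here $p$ forgets the last marking, and $\rho$ is the gluing map of the boundary divisor given by a partition $\{I,J\}$ of the markings. The potential is
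\[
\cF_0(\bt)=\sum_n\frac1{n!}\int_{\M{n}}\Lambda_n\big(\bt(\psi_1),\dots,\bt(\psi_n)\big),\qquad \bt(z)=\sum t^{d,\alpha}e_\alpha z^d.
\]
The boundary strata span $H_*(\M{n})$ by \cite{K}. Hence the classes $\Lambda_n$, and so the coefficients of $\cF_0$, are universal polynomials in the \emph{primary correlators} $\br{v_1,\dots,v_n}=\int\Lambda_n(v)$. The rule $\eta(ab,c)=\br{a,b,c}$ makes $V$ a commutative associative algebra.

\subsection{Givental's action}
Let $r\in\mathrm{End}(V)$ have adjoint $(-1)^{\ell+1}r$, where $\ell\ge1$. Put $\gamma_\ell=\sum_{a+b=\ell-1}\psi_I^a(-\psi_J)^b$, where $\psi_I,\psi_J$ are the cotangent classes at the two branches of the node, and define
\begin{equation}\label{e:act}
\begin{aligned}
(rz^\ell\cdot\Lambda)_n(v)={}&p_*\big(\psi_{n+1}^{\ell+1}\Lambda_{n+1}(v,r\one)\big)-\sum_i\psi_i^\ell\,\Lambda_n(\dots,rv_i,\dots)\\
&+\sum_{\{I,J\}}\rho_*\Big(\gamma_\ell\sum_\alpha\Lambda(v_I,re_\alpha)\otimes\Lambda(v_J,e^\alpha)\Big).
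\end{aligned}
\end{equation}
These vector fields integrate to an action $\Lambda\mapsto R\cdot\Lambda$ of the upper--triangular group $\{R=\exp\sum r_\ell z^\ell\}$ on CohFTs. If $\cZ$ is a partition function with genus zero part $\Lambda$, then $\res_\hbar\ln(\hat R\cdot\cZ)$ is the potential of $R\cdot\Lambda$. See \cite[Section~2]{PPZ} and \cite[Section~3]{Sh}; we use the signs of \cite{G,PPZ}.

Suppose now that $\eta(\one,\one)=0$, and fix $P\in V$ with $\eta(\one,P)=1$ and $\eta(P,P)=0$. We use bases consisting of $\one$, $P$ and vectors orthogonal to both. Three transformations will be needed.

First, let $Nv=\eta(v,\one)\one$ and $R^\sigma=\exp(\sigma zN)=1+\sigma zN$. For $zN$, formula \eqref{e:act} reads
\begin{equation}\label{e:N}
(zN\cdot\Lambda)_n(v)=-\sum_i\psi_i\,\Lambda_n(\dots,Nv_i,\dots)+\sum_{\{I,J\}}\rho_*\big(\Lambda(v_I,\one)\otimes\Lambda(v_J,\one)\big).
\end{equation}

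Second, let $S_0^c$ fix $\one$, multiply $P$ by $c^2$, and multiply their orthogonal complement by $c$. It scales $\eta$ by $c^2$, so $(S_0^c\cdot\Lambda)_n=c^{-2}\Lambda_n\circ(S_0^c)^{\otimes n}$ is again a CohFT on $(V,\eta)$. Its potential is $\hat S_0^c\cF_0(\bt)=c^{-2}\cF_0(S_0^c\bt)$.

Third, let $S^\tau$ be the lower--triangular element $v\mapsto v+\tau z^{-1}\eta(v,P)P$. Its quantization acts on genus zero potentials by
\begin{equation}\label{e:S}
\hat S^\tau\cF_0(\bt)=\cF_0\Big(\bt+\tau P-\tau\sum_{d\ge0}t^{d+1,\one}Pz^d\Big)-\frac\tau2\,(t^{0,\one})^2 .
\end{equation}

\subsection{Reconstruction from two cubic forms}
In this subsection
\[
V=V_0\oplus V_{1/4}\oplus V_{1/2}\oplus V_{3/4}\oplus V_1,\qquad V_0=\CC\one,\quad V_1=\CC P,\quad U:=V_{1/4},
\]
the summands have dimensions $1,2,3,2,1$, and $\eta$ pairs $V_d$ with $V_{1-d}$. Call $\Lambda$ \emph{graded} if $\Lambda_n(v)$ has complex degree $\sum\deg v_i-1$. A nonzero primary correlator then has $\sum\deg v_i=n-2$. To a graded CohFT we attach the two cubic forms
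\[
C=\tfrac12\br{u,u,w},\qquad C'=\tfrac12\br{u,u,w,P},\qquad u\in U,\ w\in V_{1/2}.
\]
Three positive degrees with sum $1$ must be $\frac14,\frac14,\frac12$. So $C$ determines the algebra, and $C'$ determines all four--point correlators containing $P$. The transformations above preserve gradedness, and
\begin{equation}\label{e:forms}
S_0^c\colon(C,C')\mapsto(cC,\,c^3C'),\qquad R^\sigma\colon(C,C')\mapsto(C,\,C'-\sigma C).
\end{equation}
Indeed, \eqref{e:N} vanishes for $n=3$. On $(u,u,w,P)$ its boundary terms vanish, since $P$ is orthogonal to $u$ and $w$, and what remains is $-\psi_4\br{u,u,w}$.

Call the algebra \emph{nondegenerate} if multiplication $\Sym^2U\to V_{1/2}$ is bijective. Then $U$ generates $V$. Indeed, a vector $u\in U$ orthogonal to $UV_{1/2}$ has $uU=0$ and so vanishes, whence $UV_{1/2}=V_{3/4}$; and $ua=\eta(u,a)P$ for $a\in V_{3/4}$.

For $n\ge4$ the $n$--point correlators lie in the space $\cD_n$ of symmetric $n$--linear forms on $V$ that are supported in total degree $n-2$ and vanish when an argument is $\one$. For $D\in\cD_n$ and a list $T$ of $n-3$ vectors put
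\[
\delta D(a,b,c,d;T)=D(ab,c,d,T)+D(a,b,cd,T)-D(ac,b,d,T)-D(a,c,bd,T).
\]
Let $L_nD=\delta D$ for $n\ge5$, and $L_4D=\big(\delta D,\,D(\cdot,\cdot,\cdot,P)\big)$. If $D$ is the $n$--point correlator, the WDVV equation expresses $\delta D$ as a universal polynomial in correlators with fewer than $n$ insertions.

\begin{lemma}\label{l:rigid}
If the algebra is nondegenerate, then $L_n$ is injective for all $n\ge4$.
\end{lemma}

\begin{proof}
Suppose $L_nD=0$ and $D\ne0$. Choose homogeneous vectors with $D(v_1,\dots,v_n)\ne0$ and $\deg v_1+\deg v_2$ maximal. If $\deg v_3>\frac14$, we may assume by linearity that $v_3=cd$ with $c,d$ of positive degree. In $\delta D(v_1,v_2,c,d;v_4,\dots,v_n)=0$ all terms but the second vanish by maximality, a contradiction. So $v_3$, and likewise $v_4,\dots,v_n$, lie in $U$. Then $\frac34(n-2)=\deg v_1+\deg v_2\le2$, which forces $n=4$. Since $D$ vanishes on $P$, both $v_1$ and $v_2$ lie in $V_{3/4}$.

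It remains to show that $D(u,a,v,b)=0$ for $u,v\in U$ and $a,b\in V_{3/4}$. Take $v'\in U$ and $w\in V_{1/2}$. In $\delta D(v,w,a,v';u)=0$ the two middle terms contain $P$, so $D(u,a,v',vw)=D(u,a,v,v'w)$. Thus for fixed $u,a$ the expression $D(u,a,u_1,u_2u_3u_4)$ is symmetric in $u_1,\dots,u_4\in U$. It defines a linear form on $\Sym^4U$ that kills $UK$, where $K$ is the two--dimensional kernel of $\Sym^3U\to V_{3/4}$.

We claim that $\dim UK=4$. Otherwise $l_1k_1=l_2k_2\neq0$ for a basis $l_1,l_2$ of $U$ and some $k_i\in K$. Then $k_1=l_2g$ and $k_2=l_1g$ with $0\ne g\in\Sym^2U=V_{1/2}$. So $Ug=0$ in $V$, and $g$ is orthogonal to $U^2=V_{1/2}$, which is impossible.

As $\dim\Sym^4U=5$, our linear form is a multiple of the nonzero form $\eta(u_1,u_2u_3u_4)$. In other words $D(u,a,v,b)=\mu(u,a)\,\eta(v,b)$ for some numbers $\mu(u,a)$. Given $u$, choose $v,b$ with $\eta(u,b)=0$ and $\eta(v,b)=1$. Exchanging $u$ and $v$ gives $\mu(u,a)=\mu(v,a)\,\eta(u,b)=0$.
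\end{proof}

Induction on $n$ now gives the following.

\begin{corollary}\label{c:rigid}
A graded CohFT with nondegenerate algebra is determined by $(C,C')$. \qed
\end{corollary}

\section{FJRW theory and Gromov--Witten theory}\label{s:models}

\subsection{FJRW correlators of $\tilde E_7$}\label{ss:fjrw}
Let $(\nu_1,\nu_2,\nu_3)=(4,4,2)$. We write $G=G_{max}=\bigoplus_k\frac1{\nu_k}\ZZ/\ZZ$ additively and put $\jw=(\frac14,\frac14,\frac12)$. Let $m_k(h)\in(0,1]$ represent the $k$th coordinate of $h\in G$. The element $h$ is \emph{narrow} if all $m_k(h)<1$, and \emph{broad} otherwise. A tuple $\bh=(h_1,\dots,h_n)$ is \emph{admissible} if $\sum h_i=(n-2)\jw$.

For admissible $\bh$ let $\mathbb L_k$ be the universal $\nu_k$th root of $\omega_{\log}\big(-\sum_i\nu_km_k(h_i)x_i\big)$ on genus zero twisted curves with markings $x_i$. The moduli stack of such roots has coarse space $\M{n}$, and we identify their cohomology. On a nodal curve of genus zero $H^0(\omega(x_i))=0$. Raising a section to the power $\nu_k$, we see that $\mathbb L_k$ has no sections on any fibre, and that this stays true if one of the numbers $m_k(h_i)=1$ is replaced by $0$. In both cases $E=\bigoplus_kR^1\pi_*\mathbb L_k$ is a vector bundle. Chiodo's formula \cite[Theorem~1.1.1]{Ch}, which allows arbitrary multiplicities at the markings, gives for $\ell\ge0$
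\begin{equation}\label{e:chiodo}
\begin{gathered}
-\ch_\ell(E)=b_\ell(\jw)\kappa_\ell-\sum_ib_\ell(h_i)\psi_i^\ell+\sum_{\{I,J\}}b_\ell(h_I)\,\rho_*\gamma_\ell,\\
b_\ell(h):=\sum_{k=1}^3\frac{B_{\ell+1}(m_k(h))}{(\ell+1)!}.
\end{gathered}
\end{equation}
Here $B_\ell$ is the Bernoulli polynomial, $\kappa_\ell=p_*\psi_{n+1}^{\ell+1}$, $\gamma_0=0$, and $h_I$ completes $(h_i)_{i\in I}$ to an admissible tuple. The formula holds for each $k$ separately.

\begin{lemma}\label{l:broad}
If some $h_i$ is broad, then $c_{top}(E)=0$.
\end{lemma}

\begin{proof}
Replace one $m_k(h_i)=1$ by $0$. The difference $B_{\ell+1}(1)-B_{\ell+1}(0)$ is $1$ for $\ell=0$ and $0$ for $\ell\ge1$. So the new bundle has the same Chern classes and smaller rank.
\end{proof}

The FJRW state space has a basis $\phi_{ab}=\phi_h$ indexed by the narrow elements $h=(\frac a4,\frac b4,\frac12)$, $1\le a,b\le3$. We have $\deg\phi_{ab}=\frac14(a+b-2)$, $\eta(\phi_h,\phi_{h'})=\delta_{h,-h'}$, $\one=\phi_{11}$ and $P=\phi_{33}$. By the concavity axiom \cite{FJR}, the CohFT is $\Lambda_n^{LG}(\phi_{h_1},\dots,\phi_{h_n})=c_{top}(E^\vee)$ for admissible $\bh$, and zero otherwise.

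For insertions $\phi_{a_ib_i}$ the three summands of $E$ have ranks
\[
\tfrac14\Big(\sum(a_i-1)-2\Big),\qquad\tfrac14\Big(\sum(b_i-1)-2\Big),\qquad0,
\]
and admissibility means that these are integers. Hence $\Lambda^{LG}$ is graded. A three--point correlator is $1$ if these ranks vanish and $0$ otherwise, so the algebra is $\CC[\phi_{21},\phi_{12}]/(\phi_{21}^3,\phi_{12}^3)$. It is nondegenerate. The only admissible contributions to $C'$ are the correlator
\[
\br{\phi_{21},\phi_{21},\phi_{31},P}=\tfrac12\Big(B_2(\tfrac14)-2B_2(\tfrac12)-2B_2(\tfrac34)+B_2(\tfrac14)+2B_2(1)\Big)=\tfrac14,
\]
computed from \eqref{e:chiodo} on $\M{4}$, and the one with the two indices exchanged. In the coordinates $\xi_{ab}$ dual to $\phi_{ab}$ we get
\begin{equation}\label{e:LG}
C_{LG}=\xi_{12}\xi_{21}\xi_{22}+\tfrac12\big(\xi_{21}^2\xi_{13}+\xi_{12}^2\xi_{31}\big),\qquad C'_{LG}=\tfrac18\big(\xi_{21}^2\xi_{31}+\xi_{12}^2\xi_{13}\big).
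\end{equation}

\subsection{Three--point functions of $\PP^1_{4,4,2}$}
Write $\cX=[\CC/(\ZZ[\im]\rtimes\mu_4)]$. Its orbifold points $o_1,o_2,o_3$, of orders $\nu_1,\nu_2,\nu_3$, are the images of $0,\frac{1+\im}2,\frac12$. The orbifold cohomology is spanned by $\one$, the point class $P$, and twisted classes $\Delta_{k,j}$ of degree $j/\nu_k$ at $o_k$, $0<j<\nu_k$, with $\eta(\Delta_{k,j},\Delta_{k,\nu_k-j})=1/\nu_k$. Let $t_{k,j}$ be the coordinate of $\Delta_{k,j}$. Weighting maps of degree $d$ by $q^d$ gives a CohFT $\Lambda^q$ over $\CC[[q]]$, see \cite{AGV}. It is graded because $c_1(\cX)=0$. For $q=e^t$ with $\mathrm{Re}\,t<0$ put
\[
\vartheta_2=\sum_{n\in\ZZ}e^{2t(n+1/2)^2},\qquad\vartheta_3=\sum_{n\in\ZZ}e^{2tn^2},\qquad\vartheta_4=\sum_{n\in\ZZ}(-1)^ne^{2tn^2}.
\]

\begin{proposition}[cf.\ \cite{HS}]\label{p:three}
Every genus zero stable map to $\cX$ has a stable domain. The form $C$ of $\Lambda^q$ is
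\[
C_t=\frac{\vartheta_3^2}{16}(t_{1,1}^2+t_{2,1}^2)(t_{1,2}+t_{2,2})+\frac{\vartheta_4^2}{16}(t_{1,1}^2-t_{2,1}^2)(t_{1,2}-t_{2,2})+\frac{\vartheta_2^2}4\,t_{1,1}t_{2,1}t_{3,1}.
\]
\end{proposition}

\begin{proof}
Consider a component on which the map $f$ has degree $d>0$. For a point $x$ on it, let $\beta_x>0$ be the local degree of the coarse map divided by the order of the stabilizer of $f(x)$. Modulo $\ZZ$ this is the age at $x$, so $\beta_x\ge1$ away from markings and nodes. The Riemann--Hurwitz formula gives
\[
\sum_x(1-\beta_x)=(2-2d)+d\big(\tfrac34+\tfrac34+\tfrac12\big)=2 .
\]
Hence the component has at least three special points, which proves the first claim.

In particular a three--pointed domain is smooth. Let the ages be $\frac14,\frac14,\frac12$ and $d>0$. Since $\beta_x$ is at least the age, the sum can reach $2$ only if $\beta_x$ equals the age at the markings and $1$ elsewhere. So the domain is $(\cX;o_1,o_2,o_3)$ and $f$ is \'etale. Such a map has no automorphisms, deformations or obstructions, because the domain is rigid and $H^*(f^*T_\cX)=H^*(\PP^1,\mathcal O(-1))=0$. It therefore contributes $1$.

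An \'etale map lifts to an automorphism of $\CC$. Those with $f(o_1)=o_1$ are thus the multiplications by nonzero $\alpha\in\ZZ[\im]$, taken modulo $\mu_4$, and the degree is $|\alpha|^2$. The pair $(f(o_2),f(o_3))$ is $(o_1,o_1)$, $(o_2,o_3)$ or $(o_1,o_2)$ according as $|\alpha|^2\equiv0,1$ or $2$ modulo $4$. The constant map to $o_1$ has moduli stack $B\mu_4$ and contributes $\frac14$; we attach it to $\alpha=0$. Let $f_k$ be the sum of $q^{|\alpha|^2}$ over $|\alpha|^2\equiv k\pmod 4$. The nonzero correlators of these ages that start with $\Delta_{1,1}$ are then
\[
\br{\Delta_{1,1},\Delta_{1,1},\Delta_{1,2}}=\frac{f_0}4,\quad\br{\Delta_{1,1},\Delta_{2,1},\Delta_{3,1}}=\frac{f_1}4,\quad\br{\Delta_{1,1},\Delta_{1,1},\Delta_{2,2}}=\frac{f_2}4 .
\]
The others follow by exchanging $o_1$ and $o_2$. Finally write $\alpha=(1+\im)(m+n\im)$, with $m,n$ both in $\ZZ$ or both in $\ZZ+\frac12$. This gives $f_0+f_2=\vartheta_3^2$, $f_0-f_2=\vartheta_4^2$ and $f_1=\vartheta_2^2$.
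\end{proof}

By the divisor equation, the second cubic form of $\Lambda^q$ is $\partial_tC_t$.

\subsection{Convergence}

\begin{proposition}\label{p:conv}
All classes $\Lambda_n^q$ converge for $|q|<1$.
\end{proposition}

\begin{proof}
It suffices to treat the $n$--point primary correlators $D_n(q)$. The case $n=3$ is Proposition~\ref{p:three}, and it shows that $L_n=L_n(q)$ is a matrix of holomorphic functions on the unit disc. By WDVV, induction on $n$ and the formula $C'=\partial_tC_t$, the series $L_n(q)D_n(q)$ is holomorphic there as well. By Cramer's rule so is $M(q)D_n(q)$, for every maximal minor $M$ of $L_n$.

The theta constants have no zeros, by Jacobi's product formula. So for $0<|q_0|<1$ the three quadrics multiplying $t_{1,2}\pm t_{2,2}$ and $t_{3,1}$ in $C_t$ are independent, which means that the algebra at $q_0$ is nondegenerate. By Lemma~\ref{l:rigid} some minor has $M(q_0)\neq0$. Thus the power series $D_n$ is the expansion of a meromorphic function on the disc that has no poles.
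\end{proof}

As all domains are stable, the $\psi$--classes from $\M{n}$ are the usual descendant classes, and there are no invariants with fewer than three markings. The divisor equation for the potential $\cF_0^q$ of $\Lambda^q$ is therefore
\[
q\frac{\partial\cF_0^q}{\partial q}=\frac{\partial\cF_0^q}{\partial t^{0,P}}-\sum_{d\ge0}t^{d+1,\one}\frac{\partial\cF_0^q}{\partial t^{d,P}}-\frac12(t^{0,\one})^2 .
\]
The GW potential $\cF_0^\cX$ is the sum over all degrees with weight $1$. By this equation, the coefficient in $\cF_0^\cX$ of a monomial in the variables other than $t=t^{0,P}$ is a polynomial in $t$ and the correlators of $\Lambda^{e^t}$. It is thus holomorphic for $\mathrm{Re}\,t<0$. The right side of the equation is the generator of \eqref{e:S}, so
\begin{equation}\label{e:div}
\hat S^\tau\cF_0^\cX\ \text{ is the potential of }\ \Lambda^{e^\tau}\qquad(\mathrm{Re}\,\tau<0).
\end{equation}

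\section{CY/LG correspondence via Poisson summation}\label{s:cylg}
From now on we fix
\[
\Theta=\frac{\sqrt{2\pi}}{\Gamma(\frac34)^2},\qquad\tau=-\frac\pi2,\qquad c=\frac1\Theta,\qquad\sigma=-\frac1{\pi\Theta^2},\qquad\hat S=\hat S_0^c\cdot\hat S^\tau .
\]
Put $\tilde t_{ab}=e^{\pi\im(a-b)/4}\xi_{ab}$. Identify the two state spaces by matching $\one$ with $\one$ and $P$ with $P$, and by
\begin{align*}
t_{1,1}&=\im\sqrt2(\tilde t_{12}-\tilde t_{21}),&t_{1,2}&=\sqrt2\,\tilde t_{22}-\tilde t_{13}-\tilde t_{31},&t_{1,3}&=\im\sqrt2(\tilde t_{23}-\tilde t_{32}),\\
t_{2,1}&=\sqrt2(\tilde t_{12}+\tilde t_{21}),&t_{2,2}&=\sqrt2\,\tilde t_{22}+\tilde t_{13}+\tilde t_{31},&t_{2,3}&=\sqrt2(\tilde t_{23}+\tilde t_{32}),\\
t_{3,1}&=\im(\tilde t_{13}-\tilde t_{31}).
\end{align*}
This preserves the grading. It also preserves the pairing, since
\[
\tfrac14(t_{1,1}t_{1,3}+t_{2,1}t_{2,3})=\xi_{12}\xi_{32}+\xi_{21}\xi_{23},\qquad\tfrac18(t_{1,2}^2+t_{2,2}^2)+\tfrac14t_{3,1}^2=\tfrac12\xi_{22}^2+\xi_{13}\xi_{31}.
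\]

\begin{theorem}[{cf.\ \cite[Theorem~5.6]{BP}}]\label{t:cylg}
We have $S_0^c\cdot\Lambda^{e^\tau}=R^\sigma\cdot\Lambda^{LG}$. In particular
\[
\hat S\,\cF_0^\cX=\res_\hbar\ln\big(\hat R^\sigma\cdot\cZ^{(\tilde E_7,G_{max})}\big).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{t:cylg}}
Substituting the new coordinates in Proposition~\ref{p:three} gives
\[
C_t=\sqrt2\,\vartheta_3^2\,\xi_{12}\xi_{21}\xi_{22}+\frac{\vartheta_2^2+\vartheta_4^2}2\big(\xi_{21}^2\xi_{13}+\xi_{12}^2\xi_{31}\big)+\frac{\vartheta_2^2-\vartheta_4^2}2\big(\xi_{21}^2\xi_{31}+\xi_{12}^2\xi_{13}\big).
\]
We use Poisson summation, two identities of Jacobi and the lemniscatic value \cite[Chapters~1--2]{BB}:
\begin{gather*}
(\vartheta_2^2,\vartheta_3^2,\vartheta_4^2)\Big(\frac{\pi^2}{4t}\Big)=-\frac{2t}\pi\,(\vartheta_4^2,\vartheta_3^2,\vartheta_2^2)(t),\\
\vartheta_2^4+\vartheta_4^4=\vartheta_3^4,\qquad\partial_t\ln\frac{\vartheta_2^2}{\vartheta_4^2}=\vartheta_3^4,\qquad\sqrt2\,\vartheta_3^2(\tau)=\Theta .
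\end{gather*}
The involution $t\mapsto\pi^2/(4t)$ fixes $\tau$. So $\vartheta_2^2(\tau)=\vartheta_4^2(\tau)$, and both equal $\Theta/2$. It follows that
\[
\partial_t(\vartheta_2^2-\vartheta_4^2)(\tau)=\frac\Theta2\,\vartheta_3^4(\tau)=\frac{\Theta^3}4 .
\]
Each of the functions $f=\sqrt2\,\vartheta_3^2$ and $f=\vartheta_2^2+\vartheta_4^2$ satisfies $f(\tau)=\Theta$ and $f(\frac{\pi^2}{4t})=-\frac{2t}\pi f(t)$. Differentiating at $\tau$ gives $\partial_tf(\tau)=\Theta/\pi$. Comparing with \eqref{e:LG}, we find that the cubic forms of $\Lambda^{e^\tau}$ are
\[
C_\tau=\Theta\,C_{LG},\qquad\partial_tC_t\big|_{t=\tau}=\Theta^3C'_{LG}+\frac\Theta\pi\,C_{LG}.
\]
By \eqref{e:forms}, both $S_0^c\cdot\Lambda^{e^\tau}$ and $R^\sigma\cdot\Lambda^{LG}$ have the cubic forms $(C_{LG},\,C'_{LG}-\sigma C_{LG})$. They are equal by Corollary~\ref{c:rigid}. The second claim follows from \eqref{e:div}. \qed

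\subsection{The primary potentials}
This subsection is not needed for \eqref{e:main}. Write a primary vector as $t_0\one+\bt_+ +tP$ with $\bt_+$ orthogonal to $\one$ and $P$, and let $Q=\frac12\eta(\bt_+,\bt_+)$. Every primary potential has the form $F=\frac12t_0^2t+t_0Q+H(\bt_+,t)$.

\begin{corollary}[{cf.\ \cite[Theorem~4.1]{BP}}]\label{c:sl2}
We have
\[
H^{LG}(\bt_+,t)=\Theta^2(1-\sigma t)^2\,H^\cX\Big(\frac{\bt_+}{\Theta(1-\sigma t)},\,-\frac\pi2\cdot\frac{1+\sigma t}{1-\sigma t}\Big)-\frac{\sigma Q^2}{2(1-\sigma t)} .
\]
This function has rational Taylor coefficients in the $\xi_{ab}$ and is holomorphic for $|t|<\pi\Theta^2$.
\end{corollary}

This is the action of the matrix $A^{CY/LG}=\left(\begin{smallmatrix}1/(2\Theta)&-\pi\Theta/2\\1/(\pi\Theta)&\Theta\end{smallmatrix}\right)$ of \cite{BP}. For the general relation between such actions and Givental's group see \cite{DSS,B}.

\begin{proof}
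Let $\mathcal E$ multiply a monomial by its total degree. Integrating \eqref{e:N} over $\M{n}$ shows that along the flow $R^\epsilon$ we have $\partial_\epsilon F=-t(\mathcal E-2)F+\frac12(t_0t+Q)^2$, that is, $\partial_\epsilon H=-t(\mathcal E-2)H+\frac12Q^2$. The solution is unique by induction on the degree, and differentiation shows that it is
\[
H_\epsilon=(1+\epsilon t)^2H_0\Big(\frac{\bt_+}{1+\epsilon t},\frac t{1+\epsilon t}\Big)+\frac{\epsilon Q^2}{2(1+\epsilon t)} .
\]
By Theorem~\ref{t:cylg} we obtain $H^{LG}$ from $H_0=\Theta^2H^\cX(\bt_+/\Theta,\tau+t/\Theta^2)$ at $\epsilon=-\sigma$. By the grading, $H^\cX$ is polynomial in $\bt_+$, and its second argument has negative real part when $|\sigma t|<1$. Rationality holds because Chern classes are rational.
\end{proof}

\begin{remark}\label{r:sign}
Passing from $\xi_{ab}$ to $\tilde t_{ab}$ multiplies each FJRW class by $(-1)^{\operatorname{rk}E}$. It replaces $c_{top}(E^\vee)$ by $c_{top}(E)$, and the correlator $\frac14$ of Section~\ref{ss:fjrw} by $-\frac14$. The FJRW potential displayed in \cite{BP} has the latter sign. Read in the variables $\tilde t_{ab}$, Corollary~\ref{c:sl2} is exactly their formula.
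\end{remark}

\section{Computing the $R$--matrix}\label{s:R}

\subsection{Untwisted theory}
Let $V^{ext}$ have a basis $\phi_h$ indexed by all $32$ elements of $G$, with $\eta(\phi_h,\phi_{h'})=\delta_{h,-h'}$, $\one=\phi_\jw$ and $P=\phi_{-\jw}$. The genus zero part $\Lambda^{un}$ of $\cZ^{un}$ equals $1$ on admissible tuples and $0$ on the others. As a sum over the characters of $G$,
\[
\Lambda_n^{un}(\phi_{h_1},\dots,\phi_{h_n})=\sum_\chi\frac{\chi(2\jw)}{32}\prod_i\chi(h_i-\jw).
\]
Thus $\Lambda^{un}$ is a direct sum of $32$ CohFTs of rank one. Its potential is the sum of $32$ potentials of a point, in the variables $\alpha_\chi^{1-d}\sum_h\chi(h-\jw)\,t^{d,h}$, where $\alpha_\chi^3=\chi(2\jw)/32$.

\subsection{Twisted theory}
Let $r_\ell\phi_h=b_\ell(h)\phi_h$, with $b_\ell$ as in \eqref{e:chiodo}, and put
\[
R^{tw}=\exp\sum_{\ell\ge0}s_\ell r_\ell z^\ell,\qquad s_0=-\ln\lambda,\qquad s_\ell=\frac{(\ell-1)!}{\lambda^\ell}\quad(\ell\ge1).
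\]
The constant factor $\exp(s_0r_0)$ acts first, by \eqref{e:act} with $\ell=0$. It only rescales the basis vectors other than $\one$ and multiplies all classes by a common constant. The result is a CohFT for the pairing $\eta(\phi_h,\phi_{-h})=\lambda^{b_0(h)+b_0(-h)}$, which is unchanged for narrow $h$. For $\ell\ge1$ we have $b_\ell(-h)=(-1)^{\ell+1}b_\ell(h)$, so the remaining factor is upper--triangular for this pairing.

\begin{proposition}[cf.\ \cite{ChZ,ChR}]\label{p:tw}
The classes of $R^{tw}\cdot\Lambda^{un}$ are polynomial in $\lambda$. At $\lambda=0$ they equal $\Lambda^{LG}$ on narrow insertions, and vanish if an insertion is broad.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a CohFT on $V^{ext}$ that vanishes on inadmissible tuples. Since $r_\ell$ is diagonal, $r_\ell z^\ell\cdot\Lambda$ vanishes on them too, so the flow preserves this property. On an admissible tuple only $e_\alpha=\phi_{h_I}$ contributes to the last sum in \eqref{e:act}. By the CohFT axioms and the projection formula, \eqref{e:act} is then $\Lambda_n$ times the right side of \eqref{e:chiodo}. That is,
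\[
(r_\ell z^\ell\cdot\Lambda)_n=-\ch_\ell(E)\,\Lambda_n .
\]
Hence on admissible tuples $(R^{tw}\cdot\Lambda^{un})_n=\exp\big(-\sum_\ell s_\ell\ch_\ell(E)\big)=\prod_j(\lambda-y_j)$, where $y_j$ are the Chern roots of $E$. At $\lambda=0$ this is $c_{top}(E^\vee)$, and Lemma~\ref{l:broad} completes the proof.
\end{proof}

\subsection{The reconstruction formula}

\begin{theorem}\label{t:main}
Let $\hat S=\hat S_0^c\cdot\hat S^\tau$ be as in Section~\ref{s:cylg}, and let $R_{GW}=R^\sigma R^{tw}$, that is,
\[
R_{GW}(\phi_h)=\exp\Big(\sum_{k=1}^3\sum_{\ell\ge0}s_\ell\frac{B_{\ell+1}(m_k(h))}{(\ell+1)!}z^\ell\Big)\Big(\phi_h-\frac{\Gamma(\frac34)^4}{2\pi^2}\,z\,\delta_{h,-\jw}\,\phi_\jw\Big).
\]
Then the genus zero potential of $\PP^1_{4,4,2}$, with all descendants, is
\[
\cF_0^{\PP^1_{4,4,2}}=\lim_{\lambda\to0}\res_\hbar\ln\left(\hat S^{-1}\cdot\hat R_{GW}\cdot\cZ^{un}\right).
\]
Both sides are expanded at $t^{0,P}=-\pi/2$. The limit exists coefficientwise and does not depend on the broad variables.
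\end{theorem}

\begin{proof}
On $V^{ext}$ we have $N\phi_h=\delta_{h,-\jw}\phi_\jw$ for every $\lambda$, so \eqref{e:N} involves neither $\lambda$ nor the pairing. By the unit axiom its right side depends only on the $\Lambda_m$ with $m<n$. Thus the classes of $R^\sigma\cdot\Lambda$ are fixed polynomials in those of $\Lambda$, and $R^\sigma$ commutes with setting $\lambda=0$. It also preserves vanishing on broad insertions, since in each term of \eqref{e:N} such an insertion is either kept or killed.

By Proposition~\ref{p:tw}, $R_{GW}\cdot\Lambda^{un}$ therefore tends to $R^\sigma\cdot\Lambda^{LG}$, extended by zero. By Theorem~\ref{t:cylg} the potential of this limit is $\hat S\,\cF_0^\cX$. It remains to apply $\hat S^{-1}$, which is an explicit substitution independent of $\lambda$.
\end{proof}

\begin{remark}\label{r:compare}
Our $m_k(h)$ is the number $i_k(h)+q_k$ of \cite{BP}. The sign of \eqref{e:act} is the one used for $R^{tw}$ in the proof of \cite[Proposition~7.2]{BP}. Section~5.1 of that paper uses the opposite sign, so our $\hat R^\sigma$ is their $(\hat R^\sigma)^{-1}$. Thus $\hat R_{GW}$ is the product reached at the end of their proof of Theorem~7.3. The statement of that theorem writes it as the exponential of $\ln R^{tw}+\frac12\Gamma(\frac34)^4N$. We regard this as a misprint: the two factors do not commute, and the self--adjoint operator $N$ is not infinitesimally symplectic without the factor $z$.
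\end{remark}

\end{document}
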